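# No spurious critical points for the Brezis–Ekeland functional: nonsmooth data, a Łojasiewicz inequality, and existence without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poliakovsky proved that, for a class of differentiable non-monotone evolution equations with growth exponent $q\ge2$, every critical point of the Brezis–Ekeland functional $J$ is a solution. We prove this for all $1<q<\infty$, for convex potentials that need be neither differentiable nor strictly convex, and for operators that are only demicontinuous. Under a strict form of his monotonicity condition we prove $J\le C|\nabla J|$ on bounded sets, although $J$ is not convex. The exponent is optimal, and the strictness cannot be dropped. As a consequence, coercivity suffices for existence, with no compactness or weak continuity assumption.

## 1. Introduction

### 1.1. Setting

Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H$, so that $V\subset H\subset V^*$. The three norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. Fix $T>0$, $1<q<\infty$ and $p=q/(q-1)$, and put
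$$X=L^q(0,T;V),\qquad E=X\cap L^\infty(0,T;H),\qquad W=\{u\in X:u'\in X^*\}.$$
Write $|u|_\infty$ for the norm of $L^\infty(0,T;H)$, and $\|u\|_E=\|u\|_X+|u|_\infty$. Recall that $W$ embeds continuously in $C([0,T];H)$. For $u_0\in H$ let $W_{u_0}=\{u\in W:u(0)=u_0\}$.

Given $\lambda\in\{0,1\}$, convex functions $\Psi_t$ on $V$ and operators $\Lambda_t:V\to V^*$, consider
$$u'+\Lambda_tu+\partial\Psi_t(\lambda u)\ni0,\qquad u\in W_{u_0}. \tag{1}$$
With $Mu=u'+\Lambda u$, the associated functional is
$$J(u)=\int_0^T\big\{\Psi_t(\lambda u)+\Psi_t^*(-Mu)+\lambda\langle Mu,u\rangle\big\}\,dt .$$
The integrand is nonnegative, and $J(u)=0$ exactly when $u$ solves (1).

### 1.2. Known results

This principle is due to Brezis and Ekeland [3] and Nayroles [11]. Ghoussoub [7] and Visintin [16] extended it to self-dual Lagrangians and monotone operators. Recent work gives error identities for subgradient flows [1] and a version in metric spaces [2]. These results concern global minimizers.

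For nonlinear $\Lambda$ the functional is generally not convex, so it could have other critical points. The strongest abstract result I know that excludes them is the following.

**Theorem (Poliakovsky [13, Theorem 1.1]).** Let $q\ge2$. Let $\Psi_t\ge0$ be strictly convex and Gâteaux differentiable, with two-sided $q$-growth and $\Psi_t(0)=0$. Let $\Lambda_t$ be Gâteaux differentiable, with $\Lambda0\in X^*$. Assume that both are measurable and that, for some nondecreasing $g$ and some $\mu\in L^1(0,T)$,
$$\|D\Lambda_t(x)\|\le g(|x|)\big(\|x\|^{q-2}+\mu(t)^{(q-2)/q}\big),\tag{P1}$$
$$\big\langle\lambda(D\Psi_t(x+h)-D\Psi_t(x))+D\Lambda_t(x)h,\,h\big\rangle\ge-g(|x|)(\mu(t)+\|x\|^q)|h|^2.\tag{P2}$$
Then critical points of $J$, minimizers of $J$ and solutions of (1) coincide, and there is at most one solution.

Existence is obtained in [13] under further coercivity, compactness and weak continuity assumptions, which are weakened in [14]. Liu [9] proves existence for locally monotone operators when the embedding $V\subset H$ is compact.

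Almost critical points are known to be almost minimizing for particular smooth least-squares functionals on Hilbert spaces. Lemoine and Münch [8] treat the Navier–Stokes equations, and Pedregal [12] treats several other problems. These arguments rely on differentiating the equation.

### 1.3. New results

Fix $c_0>0$, a function $1\le\mu\in L^1(0,T)$ and a nondecreasing $g:[0,\infty)\to[1,\infty)$. Put
$$\kappa_t(x,x')=g(|x|+|x'|)\big(\mu(t)+\|x\|^q+\|x'\|^q\big).$$
We assume that $\Psi_t(x)$ and $\Lambda_tx$ are measurable in $t$, and we usually suppress $t$. Our hypotheses contain no derivatives.

**(A1)** $\Psi_t:V\to[0,\infty)$ is convex, $\Psi_t(0)=0$, and $c_0\|x\|^q-\mu\le\Psi_t(x)\le c_0^{-1}\|x\|^q+\mu$.

**(A2)** $\Lambda_t$ is demicontinuous (norm-to-weak continuous), and $\|\Lambda_tx\|_*^p\le g(|x|)(\mu+\|x\|^q)$.

**(A3)** There is $\theta\in[0,\lambda]$ such that, for all $x,h\in V$ and $a>0$,
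$$\langle\Lambda(x+h)-\Lambda x,h\rangle+\frac\theta a\big[\Psi(x+h+ah)-\Psi(x+h)-\Psi(x+ah)+\Psi(x)\big]\ge-\kappa(x,x+h)|h|^2 .$$

The bracket is nonnegative by convexity, so $\theta=\lambda$ is the weakest case. This case is the integrated form of (P2). To derive it from (P2), apply the mean value theorem to
$$\tau\mapsto\langle\Lambda(x+\tau h),h\rangle+\tfrac\lambda a\big[\Psi(x+\tau h+ah)-\Psi(x+\tau h)\big],$$
and use (P2) at $x+\tau h$ with increment $ah$.

Condition (P1) implies (A2), after enlarging $g$ and $\mu$. By Hölder's inequality it also implies the following condition, which we assume only where stated.

**(L)** $q\ge2$, and $\|\Lambda u-\Lambda v\|_{X^*}\le C_R\|u-v\|_X$ whenever $\|u\|_E,\|v\|_E\le R$.

Since $J$ need not be differentiable, we use the graph metric on $W_{u_0}$ and the corresponding slope:
$$d(u,v)=\|u-v\|_X+\|Mu-Mv\|_{X^*},\qquad|\nabla J|(u)=\limsup_{d(v,u)\to0}\frac{(J(u)-J(v))^+}{d(u,v)} .$$
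The slope is $0$ at isolated points by convention. Under (L), $d$ is locally equivalent to the norm of $W$ (see Lemma 6).

**Theorem 1 (critical points are solutions).** Assume (A1)–(A3). For $u\in W_{u_0}$ the following are equivalent:

1. $u$ solves (1), that is, $J(u)=0$;
2. $u$ minimizes $J$ on $W_{u_0}$;
3. $|\nabla J|(u)=0$;
4. there are $u_n\in W_{u_0}$ with $d(u_n,u)\to0$ and $|\nabla J|(u_n)\to0$.

Suppose in addition that (L) holds, and that either $\Lambda:W\to X^*$ is Gâteaux differentiable at $u$, or $y\mapsto\int\Psi^*(y)$ is Fréchet differentiable at $-Mu$. Then these statements are also equivalent to:

5. $\limsup_{s\downarrow0}s^{-1}(J(u+sh)-J(u))\ge0$ for every $h\in W_0$.

If $\lambda=1$, or if $\partial\Psi_t(0)=\{0\}$ for a.e. $t$, then (1) has at most one solution.

Under Poliakovsky's hypotheses, $\Lambda:W\to X^*$ is Gâteaux differentiable by dominated convergence. So Theorem 1 contains his theorem for separable $V$. (He allows nonseparable $V$ with strongly Borel data. We use separability for measurability and for a Galerkin scheme.)

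The next result is quantitative. Its second part uses one more condition.

**(Q)** $q=2$, and there is $\alpha>0$ such that
$$\alpha\|x-z\|^2\le\Psi_t(x)-\Psi_t(z)-\langle y,x-z\rangle\le\alpha^{-1}\|x-z\|^2\quad\text{whenever }y\in\partial\Psi_t(z).$$

**Theorem 2 (Łojasiewicz inequality).** Assume (A1)–(A3) with $\lambda=1$ and $\theta<1$. For every $R$ there is $C_R$ such that
$$J(u)\le C_R|\nabla J|(u)\qquad\text{for all }u\in W_{u_0}\text{ with }\|u\|_W\le R.$$
If (Q) holds, then also $J(u)\le C_R|\nabla J|(u)^2$.

For existence we add only the coercivity condition used in [13], written here for both values of $\lambda$.

**(C)** $\lambda\Psi_t(x)+\langle\Lambda_tx,x\rangle\ge c_0\|x\|^q-\mu(t)(1+|x|^2)$.

**Theorem 3 (existence without compactness).** Assume (A1)–(A3) and (C). For every $u_0\in H$ there is a unique $\bar u\in W_{u_0}$ with $\bar u'+\Lambda\bar u+\lambda\partial\Psi(\bar u)\ni0$. It solves (1), so $\min J=0$.

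If $\lambda=1$, each sublevel set of $J$ is bounded in $W$, and on it
$$|u-\bar u|_\infty^4\le CJ(u).$$
If moreover $\theta<1$ and (Q) holds, then $d(u,\bar u)^2\le CJ(u)$ on each sublevel set.

Thus, under (C) with $\lambda=1$ and $\theta<1$, every Palais–Smale sequence is minimizing and converges to $\bar u$ in $C([0,T];H)$. For $\lambda=0$, Theorem 3 removes the compact embedding from [9, Theorem 1.1], under the growth bound that is used there for uniqueness.

**Proposition 4 (sharpness).** Let $\lambda=1$.

- (a) Theorem 1 fails if (A3) is replaced by monotonicity of $\partial\Psi_t+\Lambda_t$, even for $V=\mathbb R$.
- (b) Theorem 2 fails for $\theta=1$. Under Poliakovsky's hypotheses there can be a bounded sequence with $|\nabla J|(u_n)\to0$ and $J(u_n)\to\frac12$.
- (c) In the first inequality of Theorem 2, the slope cannot be raised to any power greater than $1$, even for $\Lambda=0$.

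**Method.** Poliakovsky tests the adjoint equation with the multiplier itself. We keep this idea, but here there is no adjoint equation, and the multiplier is not an admissible variation. We construct admissible variations close to it using a quantitative form of Minty's argument (Lemma 8), in the spirit of the Brøndsted–Rockafellar theorem. The resulting Proposition 10 is a relative of the positivity of coderivatives of maximal monotone operators in Hilbert space; see [4].

## 2. Preliminaries

Unmarked integrals are over $(0,T)$. We write
$$\langle f,h\rangle_\tau=\int_0^\tau\langle f,h\rangle\,dt,\qquad\|h\|_\tau=\|h\|_{L^q(0,\tau;V)}.$$
Constants may always depend on the data in the hypotheses.

Let $\Phi(u)=\int\Psi(u)$. By [15], $\Phi^*(y)=\int\Psi^*(y)$, and $y\in\partial\Phi(z)$ if and only if $y(t)\in\partial\Psi_t(z(t))$ a.e. Hence
$$J(u)=\lambda\Phi(u)+\Phi^*(-Mu)+\lambda\langle Mu,u\rangle_T.$$
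By (A1), $\Phi$ and $\Phi^*$ are Lipschitz on bounded sets. Convexity and (A1) also bound the subgradients of $\Psi_t$ at $x$ by $C(\mu+\|x\|^q)^{1/p}$. Therefore
$$\int|\Psi(u)-\Psi(v)|\le C_R\|u-v\|_X\qquad\text{if }\|u\|_X,\|v\|_X\le R.\tag{2}$$
The one-sided directional derivative is written $\Psi'(x;h)$.

By (A2), $\Lambda$ maps bounded sets of $E$ to bounded sets of $X^*$. Moreover, $\Lambda u_n\rightharpoonup\Lambda u$ in $X^*$ whenever $u_n\to u$ in $X$ and $(u_n)$ is bounded in $E$.

After an equivalent renorming, which only changes constants, we may assume that $V^*$ is strictly convex. Then $\|\cdot\|^q/q$ has a monotone demicontinuous Gâteaux derivative $j$, with $\langle j(x),x\rangle=\|x\|^q$ and $\|j(x)\|_*=\|x\|^{q-1}$.

**Lemma 5.** If $\|u\|_E,\|v\|_E\le R$ and $0\le\tau\le T$, then
$$\langle\Lambda u-\Lambda v,u-v\rangle_\tau\ge-C_R\|u-v\|_\tau^2-\int_0^\tau\kappa(u,v)|u-v|^2.\tag{3}$$

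*Proof.* We may assume that $h=(u-v)1_{(0,\tau)}\ne0$. Integrate (A3) with $x=v$ and $a=1/\|h\|_X$. By (2), the integral of the bracket is at most $C_R\|h\|_X$. ∎

**Lemma 6.** The inclusion $(W_{u_0},d)\to E$ is continuous. Every $d$-Cauchy sequence that is bounded in $E$ converges in $(W_{u_0},d)$.

*Proof.* For $u,v\in W_{u_0}$,
$$\tfrac12|u-v|^2(\tau)=\langle Mu-Mv,u-v\rangle_\tau-\langle\Lambda u-\Lambda v,u-v\rangle_\tau .$$
If $u1_{(0,\tau)}$ and $v1_{(0,\tau)}$ have $E$-norm at most $R$, then (3) and Gronwall's lemma give $\sup_{[0,\tau]}|u-v|\le C_Rd(u,v)$.

Fix $u$, and apply this estimate on the largest interval $[0,\tau]$ on which $|u-v|\le1$. For small $d(u,v)$ it forces $\tau=T$, which proves continuity.

By the same estimate, an $E$-bounded $d$-Cauchy sequence $(u_n)$ converges in $E$ to some $u$. Also $Mu_n$ converges to some $m$ in $X^*$. Then $u_n'\rightharpoonup m-\Lambda u$, so $u\in W_{u_0}$ and $Mu=m$. ∎

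## 3. A quantitative Minty lemma

In Sections 3 and 4 we fix $v\in W_{u_0}$ with $\|v\|_E\le R$. If $z,\tilde z$ are within $E$-distance $1$ of $v$, then
$$\kappa(z,\tilde z)\le k+C_R\big(\|z-v\|^q+\|\tilde z-v\|^q\big),\qquad k:=C_R(\mu+\|v\|^q).\tag{4}$$
Define the weight
$$\omega(t)=\exp\Big(2\int_0^t(k+1)\Big).$$
It is at least $1$ and is bounded in terms of $R$.

Choose $r\in(0,1]$ with $2C_Rr^q\le\frac18$, and let $\mathcal B=\{z\in E:\|z-v\|_E\le r\}$. By (3) and (4),
$$\langle\Lambda z-\Lambda\tilde z,z-\tilde z\rangle_\tau\ge-Q_\tau(z-\tilde z)\qquad(z,\tilde z\in\mathcal B),\tag{5}$$
where
$$Q_\tau(h)=C\|h\|_\tau^2+\int_0^\tau k|h|^2+\tfrac18\operatorname*{ess\,sup}_{(0,\tau)}|h|^2 .$$
Note that $Q_\tau(h+\tilde h)\le2Q_\tau(h)+2Q_\tau(\tilde h)$.

We say that a pair $(w,m)\in(W_{u_0}\cap\mathcal B)\times X^*$ has **defect at most $\rho$** if
$$\langle w'+\Lambda z-m,\,z-w\rangle_\tau\ge-2Q_\tau(z-w)-\rho^2\qquad\text{for all }z\in\mathcal B,\ \tau\in[0,T].\tag{6}$$
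By (5), the pair $(v,Mv)$ has defect $0$. We will show that a pair with defect at most $\rho$ lies within $O(\rho)$ of the graph of $M$.

**Lemma 7.** There is $K\ge1$, depending only on $R$, with the following property. Let $e\in X$ and $\delta\in(0,1]$. For every sufficiently large $\eta$ there are $s_0,K_*>0$, depending only on $R,e,\delta,\eta$, such that the following holds.

Suppose that $0<s\le s_0$, that $(w,m)$ has defect at most $s$, and that $\|w-v\|_E\le r/2$. Then there are $h_n\in W_0$ such that, with $\Delta_n=h_n/\omega-e$:

- **(a)** $\|h_n\|_X\le K(\|e\|_X+\delta)$ and $|h_n|_\infty\le K_*$.
- **(b)** $\big\langle h_n'+s^{-1}(w'+\Lambda(w+sh_n)-m)+\eta j(\Delta_n),\,h_n\big\rangle=0$ for a.e. $t$.
- **(c)** $h_n\rightharpoonup h$ in $X$ with $h\in W_0$, and $-\eta j(\Delta_n)\rightharpoonup b$ in $X^*$. The pair $(\bar w,\bar m)=(w+sh,m+sb)$ has defect at most $Ks\limsup_n\|h_n-h\|_X$, and $\|\bar m-\bar w'\|_{X^*}\le K$.

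*Proof.* **Step 1: Galerkin solutions.** Let $V_n$ be increasing finite-dimensional subspaces with dense union in $V$. Put
$$F(t,x)=s^{-1}\big(w'+\Lambda_t(w+sx)-m\big)+\eta j(x/\omega-e).$$
Carathéodory's theorem gives a local $V_n$-valued solution of
$$\langle h_n'+F(t,h_n),\phi\rangle=0\quad(\phi\in V_n),\qquad h_n(0)=0.$$
Taking $\phi=h_n(t)$ gives (b).

Let $A=K(\|e\|_X+\delta)$, with $K$ to be chosen. Consider an interval $[0,\tau]$ of existence on which
$$\|h_n\|_\tau\le A,\qquad s\Big(A+\sup_{[0,\tau]}|h_n|\Big)\le r/2.\tag{7}$$
Then $z=w+sh_n1_{(0,\tau)}$ is admissible in (6). By convexity of $\|\cdot\|^q/q$,
$$\langle j(\Delta_n),h_n\rangle=\omega\langle j(\Delta_n),\Delta_n+e\rangle\ge\frac\omega q\big(\|\Delta_n\|^q-\|e\|^q\big).$$
Integrating (b), we obtain for $t\le\tau$
$$\tfrac12|h_n(t)|^2+\frac\eta q\|\Delta_n\|_t^q\le2Q_t(h_n)+1+C\eta\|e\|_X^q .$$
The supremum in $2Q_t$ has coefficient $\frac14$ and can be absorbed on the left. Gronwall's lemma then gives
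$$\sup_{[0,\tau]}|h_n|^2+\eta\|h_n\|_\tau^q\le C_1\big(1+A^2+\eta\|e\|_X^q\big)=:K_*^2,$$
where $C_1$ depends only on $R$.

Take $K^q>C_1$, then $\eta\ge(1+A^2)\delta^{-q}$, and then $s_0$ with $s_0(A+K_*)<r/2$. Both inequalities in (7) are then strict. By continuity they persist, and the solution extends to $[0,T]$. This proves (a), and shows that $w_n:=w+sh_n\in\mathcal B$.

**Step 2: the limit.** The functions $F_n=F(\cdot,h_n)$ are bounded in $X^*$. Along a subsequence,
$$h_n\rightharpoonup h,\qquad F_n\rightharpoonup\bar F,\qquad\Lambda w_n\rightharpoonup\ell,\qquad-\eta j(\Delta_n)\rightharpoonup b .$$
For $\phi\in V_n$ we have $(h_n(\tau),\phi)_H=-\langle F_n,\phi\rangle_\tau$. Hence $h\in W_0$ and $h'=-\bar F$, which means that $\ell=\bar m-\bar w'$. By weak lower semicontinuity, $\bar w\in\mathcal B$ and $\|\ell\|_{X^*}\le\sup_{z\in\mathcal B}\|\Lambda z\|_{X^*}$.

In the rest of the proof, $o(1)$ refers to $n\to\infty$ and is uniform in $\tau$. If one argument of $\langle\cdot,\cdot\rangle_\tau$ is fixed and the other tends weakly to zero, then the pairing is $o(1)$, by equicontinuity in $\tau$.

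In particular, $(h_n(\tau)-h(\tau),\phi)_H=o(1)$ for each $\phi\in\bigcup_nV_n$. Since $h([0,T])$ is compact in $H$ and $|h_n|_\infty\le K_*$, also $(h_n(\tau)-h(\tau),h(\tau))_H=o(1)$. The energy identities for $h_n$ and $h$ now give
$$\tfrac12|h_n-h|^2(\tau)=-\langle F_n,h_n\rangle_\tau+\langle\bar F,h\rangle_\tau+o(1)=-\langle F_n,h_n-h\rangle_\tau+o(1).$$
By monotonicity of $j$,
$$\langle j(\Delta_n),h_n-h\rangle_\tau\ge\langle j(h/\omega-e),h_n-h\rangle_\tau=o(1).$$
Consequently
$$\tfrac12|w_n-\bar w|^2(\tau)+\langle\Lambda w_n,w_n-\bar w\rangle_\tau\le o(1).\tag{8}$$

Subtract $\langle\Lambda\bar w,w_n-\bar w\rangle_\tau=o(1)$, and use (5) and Gronwall's lemma. This gives $|w_n-\bar w|_\infty^2\le C\|w_n-\bar w\|_X^2+o(1)$. Hence
$$\limsup_nQ_T(w_n-\bar w)\le C_2s^2\limsup_n\|h_n-h\|_X^2,$$
where $C_2$ depends only on $R$.

Finally, for $z\in\mathcal B$, (8) and (5) give
$$\langle\Lambda z-\ell,z-\bar w\rangle_\tau\ge\limsup_n\langle\Lambda z-\Lambda w_n,z-w_n\rangle_\tau\ge-2Q_\tau(z-\bar w)-2\limsup_nQ_T(w_n-\bar w).$$
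This proves (c), provided $K$ was also chosen with $K^2\ge2C_2$ and $K\ge\sup_{\mathcal B}\|\Lambda z\|_{X^*}$. ∎

**Lemma 8.** There are $\rho_0,C>0$, depending only on $R$, with the following property. If $(w,m)$ has defect at most $\rho\le\rho_0$ and $\|w-v\|_E\le r/4$, then some $\tilde w\in W_{u_0}$ satisfies
$$\|\tilde w-w\|_X+\|M\tilde w-m\|_{X^*}\le C\rho .$$

*Proof.* Suppose first that $\rho>0$. Use Lemma 7 with $e=0$, $\delta=1/(4K^2)$ and one fixed admissible $\eta$. It turns a pair with defect at most $s$ into a pair with defect at most $2K^2\delta s=s/2$. In doing so it moves the pair by at most $Cs$ in $E\times X^*$.

Iterate with $s=2^{-i}\rho$, $i\ge0$, starting from $(w,m)$. If $\rho_0$ is small, all the resulting pairs $(w_i,m_i)$ satisfy $\|w_i-v\|_E\le r/2$, so the iteration continues indefinitely. The pairs converge in $E\times X^*$ to some $(\tilde w,\tilde m)$ within distance $2C\rho$ of $(w,m)$.

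By (c), the derivatives $w_i'$ are bounded in $X^*$. Thus $\tilde w\in W_{u_0}$ and $w_i'\rightharpoonup\tilde w'$. Passing to the limit in (6) shows that $(\tilde w,\tilde m)$ has defect $0$. If $\rho=0$, simply take $(\tilde w,\tilde m)=(w,m)$.

Now put $z=\tilde w+\varepsilon\phi$ in (6), with $\phi\in E$. Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives $\langle M\tilde w-\tilde m,\phi\rangle_T\ge0$ for all $\phi\in E$, so $M\tilde w=\tilde m$. ∎

## 4. An inequality for multipliers

For $h\in W_0$, $e\in X$ and $\beta\in(0,1)$, put
$$B_sh=\frac{M(v+sh)-Mv}{s},\qquad S_\beta(e)=\int\omega\Big[\frac{\Psi(v+e)-\Psi(v+\beta e)}{1-\beta}-\Psi'(v;e)\Big].$$

**Lemma 9.** Fix $e\in X$, $\beta\in(0,1)$ and $A,A'>0$. As $s\downarrow0$, uniformly over $h\in W_0$ with $\|h\|_X\le A$ and $|h|_\infty\le A'$, the function $\hat h=h/\omega$ satisfies
$$\Big|\frac{\Phi(v+sh)-\Phi(v)}s-\int\omega\Psi'(v;e)\Big|\le C\|\hat h-e\|_X+o(1),\tag{9}$$
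$$\langle B_sh,\hat h\rangle_T\ge\int\omega|\hat h|^2-\frac\theta\beta S_\beta(e)-C\|\hat h-e\|_X-o(1).\tag{10}$$
The constant $C$ does not depend on $A'$.

*Proof.* For (9), use (2) to replace $h$ by $\omega e$, and apply dominated convergence.

For (10), apply (A3) at $x=v$ with increment $sh$ and $a=\beta/(s\omega)$, and divide by $s^2\omega$:
$$\Big\langle\frac{\Lambda(v+sh)-\Lambda v}s,\hat h\Big\rangle\ge-\frac\theta\beta\Big[\frac{\Psi(v+(\beta+s\omega)\hat h)-\Psi(v+\beta\hat h)}s-\frac{\Psi(v+sh)-\Psi(v)}s\Big]-\kappa(v,v+sh)\frac{|h|^2}\omega .$$
When $s\omega\le1-\beta$, convexity bounds the first quotient in the bracket by
$$\omega\,\frac{\Psi(v+\hat h)-\Psi(v+\beta\hat h)}{1-\beta}.$$
By (2) and (9), the integral of the bracket is therefore at most $S_\beta(e)+C\|\hat h-e\|_X+o(1)$.

By (4), for small $s$,
$$\int\kappa(v,v+sh)\frac{|h|^2}\omega\le\int k\frac{|h|^2}\omega+Cs^qA^q(A')^2.$$
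Finally, by the definition of $\omega$,
$$\langle h',\hat h\rangle_T=\frac{|h(T)|^2}{2\omega(T)}+\int(k+1)\frac{|h|^2}\omega .$$
Combining these estimates gives (10). ∎

**Proposition 10.** Suppose that $(\pi,e)\in X^*\times X$ satisfies one of the following two conditions.

- **(I)** As $w\to v$ in $(W_{u_0},d)$,
$$\langle\pi,w-v\rangle_T+\langle Mw-Mv,e\rangle_T\le\lambda(\Phi(w)-\Phi(v))+o(d(w,v)).$$
- **(II)** (L) holds, and for every $h\in W_0$,
$$\langle\pi,h\rangle_T+\liminf_{s\downarrow0}\langle B_sh,e\rangle_T\le\lambda\Phi'(v;h).$$

Then, for every $\beta\in(0,1)$,
$$\int\omega|e|^2\le\int\omega\big[\lambda\Psi'(v;e)-\langle\pi,e\rangle\big]+\frac\theta\beta S_\beta(e).\tag{11}$$

*Proof.* Let $N$ be the right-hand side of (11). In this proof $C$ may depend on $\pi,e,\beta$, but not on $\eta$ or $s$.

**Case (I).** Apply Lemma 7 with $(w,m)=(v,Mv)$, $\delta=1$, $\eta$ large and $s$ small. Put $D=\limsup_n\|\Delta_n\|_X$. By (a), $D$ is bounded independently of $\eta$ and $s$. We have
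$$\|h/\omega-e\|_X\le D,\qquad\limsup_n\|h_n-h\|_X\le CD.$$
So $(v+sh,Mv+sb)$ has defect at most $CsD$. For small $s$, Lemma 8 gives $\tilde w\in W_{u_0}$ with
$$\|\tilde w-v-sh\|_X+\|M\tilde w-Mv-sb\|_{X^*}\le CsD .$$
In particular, $d(\tilde w,v)\le C_\eta s$. Insert $\tilde w$ in (I), divide by $s$, and use (9). As $s\downarrow0$ with $\eta$ fixed,
$$\langle b,e\rangle_T\le\int\omega\big[\lambda\Psi'(v;e)-\langle\pi,e\rangle\big]+CD+o(1).\tag{12}$$

On the other hand, dividing Lemma 7(b) by $\omega$ and integrating gives
$$\langle-\eta j(\Delta_n),e\rangle_T=\eta\|\Delta_n\|_X^q+\langle B_sh_n,h_n/\omega\rangle_T .$$
The left side tends to $\langle b,e\rangle_T$, and (10) bounds the last term from below.

For each large $\eta$, choose first $s$ small and then $n$ large along a subsequence with $\|\Delta_n\|_X\to D$. By (10) and (12), the function $e_\eta=h_n/\omega$ then satisfies
$$\eta\|e_\eta-e\|_X^q+\int\omega|e_\eta|^2\le N+C\|e_\eta-e\|_X+1/\eta .$$
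The right side is bounded as $\eta\to\infty$, so $e_\eta\to e$ in $X$. Fatou's lemma gives (11).

**Case (II).** Let
$$h(t)=\eta\int_0^t\exp(-\eta(t-\tau))\,\omega(\tau)e(\tau)\,d\tau.$$
Then $h'=\eta(\omega e-h)$, and $h\in W_0$ because $q\ge2$. Moreover $\hat h=h/\omega\to e$ in $X$ as $\eta\to\infty$, and
$$\langle h',e-\hat h\rangle=\eta\omega|e-\hat h|^2\ge0.$$
By (L), it follows that for small $s$
$$\langle B_sh,e\rangle_T\ge\langle B_sh,\hat h\rangle_T-C\|\hat h-e\|_X .$$
Now (II), (9) and (10) give $\int\omega|\hat h|^2\le N+C\|\hat h-e\|_X$. Let $\eta\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

Recall that $\zeta^*$ is a Fréchet subgradient of $f$ at $\zeta$ if $f(\zeta)$ is finite and $f(\zeta+\xi)\ge f(\zeta)+\langle\zeta^*,\xi\rangle-o(\|\xi\|)$. We use Fabian's fuzzy sum rule ([6]; see also [10, Theorem 2.33]).

> Let $Z$ be a reflexive Banach space. Let $f_1$ be Lipschitz near $\zeta$, and let $f_2$ be lower semicontinuous near $\zeta$ and finite at $\zeta$. Suppose that $f_1+f_2$ has a local minimum at $\zeta$. Then for each $\varepsilon>0$ there are points $\zeta_1,\zeta_2$ within $\varepsilon$ of $\zeta$, and Fréchet subgradients $\zeta_i^*$ of $f_i$ at $\zeta_i$, such that $\|\zeta_1^*+\zeta_2^*\|\le\varepsilon$.

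### 5.1. Points of small slope

Suppose that
$$\|u\|_E+\|Mu\|_{X^*}\le R,\qquad|\nabla J|(u)<\sigma\le\tfrac14 .$$
Then $u$ is a local minimizer of $J+\sigma d(\cdot,u)$.

Give $Z=X\times X^*$ the sum norm, and let $\Gamma=\{(w,Mw):w\in W_{u_0}\}$. By Lemma 6, $\Gamma$ is closed near $(u,Mu)$. Apply the sum rule at this point to
$$f_1(w,m)=\Phi^*(-m)+\lambda\langle m,w\rangle_T+\sigma\|(w-u,m-Mu)\|_Z,$$
$$f_2(w,m)=\begin{cases}\lambda\Phi(w),&(w,m)\in\Gamma,\\+\infty,&\text{otherwise.}\end{cases}$$
The function $f_1$ is the sum of a continuous convex function and a $C^1$ function. So each of its Fréchet subgradients at a point $(x,-y)$ lies within $\sigma$ of $(-\lambda y,\lambda x-z)$, for some $z\in\partial\Phi^*(y)$. A Fréchet subgradient of $f_2$ at $(v,Mv)$ is a pair $(\pi,e)$ satisfying (I).

Thus, for every small $\varepsilon\le\sigma/3$, we obtain $v\in W_{u_0}$, $y\in X^*$, $z\in\partial\Phi^*(y)$, and a pair $(\pi,e)$ satisfying (I) at $v$, such that
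$$d(v,u)\le\varepsilon,\quad\|y+Mu\|_{X^*}\le\varepsilon,\quad\|\pi-\lambda y\|_{X^*}\le2\sigma,\quad\|e-(z-\lambda v)\|_X\le2\sigma.\tag{13}$$
By Lemma 6, $\|v\|_E\le R+1$ for small $\varepsilon$. The norms of $y,z,e$, and the weight $\omega$ attached to $v$, are bounded in terms of $R$.

Put
$$G_t(x)=\Psi_t(x)+\Psi_t^*(y(t))-\langle y(t),x\rangle .$$
Then $G\ge0$ and $G(z)=0$. The quantity $S_\beta(e)$ is unchanged when $\Psi$ is replaced by $G$, and $\Psi'(v;e)=G'(v;e)+\langle y,e\rangle$. Using $G(v+\beta e)\ge0$, we deduce from (11) and (13) that
$$\int|e|^2\le C_R\sigma\|e\|_X+\Big(\lambda-\frac\theta\beta\Big)\int\omega G'(v;e)+\frac\theta{\beta(1-\beta)}\int\omega G(v+e).\tag{14}$$
If $\lambda=0$, the last two terms vanish. If $\lambda=1$, then $\|v+e-z\|_X\le2\sigma$, and (2) gives
$$\int G(v+e)\le C_R\sigma,\qquad\int|G'(v;e)|\le C_R.\tag{15}$$

### 5.2. Proof of Theorem 1

The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ and $2\Rightarrow5$ are immediate. We may assume that $\theta=\lambda$.

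**$4\Rightarrow1$.** In Section 5.1 take $\beta=1-\sqrt\sigma$. Then (14) and (15) give $\int|e|^2\le C_R\sqrt\sigma$. Hence, by (13),
$$\int|z-\lambda u|\le C_R\sigma^{1/4}.$$
Apply this at the points $u_n$, with $\sigma_n\to0$. By Lemma 6, one value of $R$ serves for all $n$.

We obtain $y_n\to-Mu$ in $X^*$, and elements $z_n\in\partial\Phi^*(y_n)$ that are bounded in $X$ and converge to $\lambda u$ in $L^1(0,T;H)$. Therefore $z_n\rightharpoonup\lambda u$ in $X$. Passing to the limit in the subgradient inequality gives $\lambda u\in\partial\Phi^*(-Mu)$, which is (1).

**$5\Rightarrow1$.** Put $v=u$ and $y=-Mu$. For $h\in W_0$, the quotients $B_sh$ are bounded by (L). So
$$\frac{J(u+sh)-J(u)}s=\lambda\Phi'(u;h)-\lambda\langle y,h\rangle_T+\lambda\langle B_sh,u\rangle_T+\frac{\Phi^*(y-sB_sh)-\Phi^*(y)}s+o(1).$$
We claim that (II) holds with $\pi=\lambda y$ and $e=z-\lambda u$, for some $z\in\partial\Phi^*(y)$.

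If $\Phi^*$ is Fréchet differentiable at $y$, take $z$ to be its derivative. The claim then follows directly from the displayed formula.

Otherwise $B_sh\to Bh$, where $B:W_0\to X^*$ is bounded and linear. The limit of the displayed expression is then a continuous sublinear function of $h$, and it is minimal at $h=0$. The sum and chain rules of convex analysis give $z\in\partial\Phi^*(y)$ such that this function remains nonnegative when the term $(\Phi^*)'(y;-Bh)$ is replaced by $-\langle Bh,z\rangle_T$. This proves the claim.

Proposition 10 now gives (14) with $\sigma=0$. Its last term vanishes, because either $\theta=0$ or $v+e=z$. Letting $\beta\uparrow1$ yields $e=0$. Thus $\lambda u\in\partial\Phi^*(-Mu)$.

Uniqueness is proved after Lemma 11 below. ∎

### 5.3. Proof of Theorem 2

Since $J$ is bounded on bounded subsets of $W$, it suffices to treat points with $|\nabla J|(u)<\frac14$. Use Section 5.1 with $\beta=(1+\theta)/2$, so that $1-\theta/\beta>0$. By convexity, $G'(v;e)\le G(v+e)-G(v)$. Hence (14) gives
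$$\int G(v)\le C_R\Big(\sigma\|e\|_X+\int G(v+e)\Big).\tag{16}$$
By (15), the right side is at most $C_R\sigma$. By (13), as $\varepsilon\to0$,
$$\int G(v)=\Phi(v)+\Phi^*(y)-\langle y,v\rangle_T\longrightarrow J(u).$$
Letting $\sigma\downarrow|\nabla J|(u)$ proves the first inequality.

Under (Q), (13) gives
$$\int G(v+e)\le4\sigma^2/\alpha,\qquad\|e\|_X\le2\sigma+\Big(\alpha^{-1}\int G(v)\Big)^{1/2}.$$
Then (16) and Young's inequality give $\int G(v)\le C_R\sigma^2$. We conclude in the same way. ∎

## 6. Uniqueness and existence

For $u\in W$ define
$$\gamma(u)=\sup_{\|h\|_X\le1}\big\{\lambda\Phi(u)-\lambda\Phi(u+h)-\langle Mu,h\rangle_T\big\}\ge0 .$$
By convexity, $\gamma(u)=0$ exactly when $-Mu\in\lambda\partial\Phi(u)$. If $\lambda=1$, then $J(u)$ is the same supremum taken over all $h\in X$, so $\gamma\le J$.

**Lemma 11.** Let $u\in W$ and $v\in E$ have $E$-norms at most $R$, where $R\ge1$. Put $h=u-v$. For $0<\delta\le1/(2R)$ and all $\tau$,
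$$\langle u'+\Lambda v,h\rangle_\tau+\frac\lambda\delta\int_0^\tau\big[\Psi(v+\delta h)-\Psi(v)\big]\le\frac{\gamma(u)}\delta+C_R\delta+\int_0^\tau\tilde k|h|^2,\tag{17}$$
where $\tilde k\ge0$ and $\|\tilde k\|_{L^1}\le C_R$. If also $v\in W$, then
$$|u-v|_\infty^2\le C_R\Big(|u(0)-v(0)|^2+\sqrt{\gamma(u)+\gamma(v)}\Big).\tag{18}$$

*Proof.* Testing the definition of $\gamma(u)$ with $-\delta h1_{(0,\tau)}$ gives
$$\langle u'+\Lambda u,h\rangle_\tau+\frac\lambda\delta\int_0^\tau\big[\Psi(u)-\Psi(u-\delta h)\big]\le\frac{\gamma(u)}\delta .$$
Lemma 5 gives
$$\langle\Lambda(u-\delta h)-\Lambda u,h\rangle_\tau\le C_R\delta .$$
Apply (A3) with $\theta=\lambda$, $x=v$, increment $(1-\delta)h$ and $a=\delta/(1-\delta)$. With $\tilde k=\kappa(v,u-\delta h)$, this gives
$$\langle\Lambda v-\Lambda(u-\delta h),h\rangle-\frac\lambda\delta\big[\Psi(u)-\Psi(u-\delta h)-\Psi(v+\delta h)+\Psi(v)\big]\le\tilde k|h|^2 .$$
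Integrate the last inequality over $(0,\tau)$ and add the three to obtain (17).

If $v\in W$, the left side of (17) is at least $\langle h',h\rangle_\tau-\gamma(v)/\delta$. By Gronwall's lemma,
$$|h|_\infty^2\le C_R\Big(|h(0)|^2+\frac{\gamma(u)+\gamma(v)}\delta+\delta\Big).$$
Take $\delta=\sqrt{\gamma(u)+\gamma(v)}$ if this value is admissible. If it is zero, let $\delta\downarrow0$. If it exceeds $1/(2R)$, then (18) is trivial. ∎

In both uniqueness cases of Theorem 1, every solution has $\gamma=0$. So (18) proves the uniqueness statements of Theorems 1 and 3.

### Proof of Theorem 3

**Approximate solutions.** For $0<\varepsilon\le1$, let $J_\varepsilon$ be the functional with parameter $1$, operator $\Lambda$ and potential $(\lambda+\varepsilon)\Psi$. These data satisfy (A1)–(A3) with $\theta$ replaced by $\theta/(\lambda+\varepsilon)<1$.

The integrand of $J_\varepsilon$ and the conjugate potential are nonnegative. Hence (C) gives
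$$\tfrac12|u(\tau)|^2+c_0\|u\|_\tau^q\le\tfrac12|u(0)|^2+J_\varepsilon(u)+\int_0^\tau\mu(1+|u|^2).$$
This bounds $\|u\|_E$ in terms of $|u(0)|$ and $J_\varepsilon(u)$. Since $(\lambda+\varepsilon)\Phi\le2\Phi$, we also have
$$J_\varepsilon(u)\ge c\|Mu\|_{X^*}^p-C-\|Mu\|_{X^*}\|u\|_X.$$
So $\|u\|_W$ is bounded in terms of $|u(0)|$ and $J_\varepsilon(u)$, uniformly in $\varepsilon$. The same argument applies to $J$ when $\lambda=1$.

Choose $x_\varepsilon\in V$ with $x_\varepsilon\to u_0$ in $H$. The set $W_{x_\varepsilon}$ contains a constant function, so it is nonempty. The sublevel sets of $J_\varepsilon$ in it are complete for $d$, by Lemma 6.

Ekeland's principle [5] gives points of arbitrarily small slope in a fixed sublevel set. By Theorem 2, $\inf J_\varepsilon=0$. Choose $u_\varepsilon\in W_{x_\varepsilon}$ with $J_\varepsilon(u_\varepsilon)\le\varepsilon$. These functions are bounded in $W$, and (2) gives $\gamma(u_\varepsilon)\le C\varepsilon$.

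**The limit.** By (18), $u_\varepsilon$ converges in $C([0,T];H)$, and hence weakly in $W$, to some $\bar u\in W_{u_0}$. In particular,
$$\langle u_\varepsilon',u_\varepsilon\rangle_T\to\langle\bar u',\bar u\rangle_T.$$
Let $\phi\in E$ and $0<s<1$. Put $v=\bar u+s\phi$, and choose $\xi\in\partial\Phi(v)$. Apply (17) with $u=u_\varepsilon$, $\tau=T$ and $\delta=\sqrt\varepsilon$. Bound the $\Psi$-term from below using $\xi$, and let $\varepsilon\to0$. This gives
$$\langle\bar u'+\Lambda v+\lambda\xi,\phi\rangle_T\ge-Cs|\phi|_\infty^2,$$
with $C$ independent of $s$. Moreover,
$$(1-s)\langle\xi,\phi\rangle_T\le\Phi(\bar u+\phi)-\Phi(v).$$
Letting $s\downarrow0$, we obtain
$$\langle M\bar u,\phi\rangle_T+\lambda\Phi(\bar u+\phi)-\lambda\Phi(\bar u)\ge0 .$$
Since $E$ is dense in $X$, this says that $-M\bar u\in\lambda\partial\Phi(\bar u)$. As $0\in\partial\Psi_t(0)$, the function $\bar u$ solves (1) for either value of $\lambda$.

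**Error bounds.** Let $\lambda=1$. The first bound follows from (18) and $\gamma\le J$.

Suppose also that $\theta<1$ and (Q) holds, and fix a sublevel set. By Theorem 2 there is $c>0$ such that $\sqrt J$ has slope at least $c$ at every point of this set where $J>0$. Given $u$ in the set, Ekeland's principle gives a point $w$ with
$$\sqrt{J(w)}+\tfrac c2d(u,w)\le\sqrt{J(u)},\qquad|\nabla\sqrt J|(w)\le\tfrac c2 .$$
Hence $J(w)=0$, so $w=\bar u$ and $d(u,\bar u)\le\frac2c\sqrt{J(u)}$. ∎

## 7. Proof of Proposition 4

Throughout this section, $T=1$, $q=2$, $\lambda=1$ and $u_0=0$.

**(a)** Let $V=H=\mathbb R$ and $w=1-t$. Define
$$\varphi_t(0)=0,\qquad\varphi_t'(x)=\max\{-1,\min\{1,2x/w\}\},$$
$$\Psi_t(x)=\tfrac12x^2+\varphi_t(x),\qquad\Lambda_tx=w+1-\Psi_t'(x).$$
Conditions (A1), (A2) and (C) hold. The operator $\Psi_t'+\Lambda_t$ is constant in $x$, hence monotone. Equation (1) reads $u'+w+1=0$, so $0$ is not a solution.

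The Fenchel–Young inequality at the point $h-w$ gives
$$J(h)\ge\int\big[\Psi(h)-\Psi(h-w)+w\,Mh\big].$$
Equality holds at $h=0$, because $-M0=\Psi'(-w)$. Since $\int wh'=\int h$, it follows that
$$J(h)-J(0)\ge\int\big[f_t(h)-f_t(0)\big],\qquad f_t(x)=x+\Psi_t(x)-\Psi_t(x-w)-w\Psi_t'(x).$$
For $|x|<w/2$ we have $f_t'(x)=2x/w$, and $|f_t'|\le3$ almost everywhere. Therefore
$$J(h)-J(0)\ge-3\|h\|_{L^2}\,\big|\{|h|>w/2\}\big|^{1/2}=-o(\|h\|_{L^2}).$$
Thus $|\nabla J|(0)=0$.

For (b) and (c), let $H=\ell^2$ with standard basis $(\mathbf e_n)$, and let $V$ have the norm $\|x\|^2=\sum n^2x_n^2$. In both examples $\Lambda$ is globally Lipschitz, so $d$ is equivalent to the norm of $W$.

**(b)** Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ outside $[0,2]$ and $\chi=1$ on $[\frac12,\frac32]$. Put
$$\Psi(x)=\tfrac12\|x\|^2,\qquad(\Lambda x)_n=n\big(\chi(nx_n)-nx_n\big).$$
Poliakovsky's hypotheses hold, since the left side of (P2) equals $\sum\chi'(nx_n)n^2h_n^2\ge0$.

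The functional $J$ is a sum of nonnegative contributions of the coordinates. So the slope at $u=n^{-1}\zeta(t)\mathbf e_n$ can be computed by varying only the $n$-th coordinate. On such functions,
$$J=\tfrac12\int\big(n^{-2}\zeta'+\chi(\zeta)\big)^2,$$
which is Fréchet differentiable in $\zeta\in H^1(0,1)$.

Take $\zeta_n=\min\{1,nt\}$, and put $\rho_n=n^{-2}\zeta_n'+\chi(\zeta_n)$. Then $\rho_n\to1$ and $\rho_n\chi'(\zeta_n)\to0$ in $L^2$. The corresponding functions $u_n$ are bounded in $W$, and $J(u_n)\to\frac12$.

A variation $\phi$ of $\zeta_n$, with $\phi(0)=0$, has $W$-norm $N=\|\phi\|_{L^2}+n^{-2}\|\phi'\|_{L^2}$. It satisfies $|\phi(1)|\le nN$. The derivative of $J$ in this direction is
$$n^{-2}\phi(1)+\int(\rho_n-1)n^{-2}\phi'+\int\rho_n\chi'(\zeta_n)\phi,$$
whose absolute value is at most $o(1)N$. Hence $|\nabla J|(u_n)\to0$.

**(c)** Let $\Lambda=0$ and
$$\Psi(x)=\tfrac12\sum nx_n^2+\big((\|x\|-1)^+\big)^2.$$
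Then (A1)–(A3) hold with $\theta=0$. Put $u_n=n^{-1}t\,\mathbf e_n$ and $z_n=-n^{-2}\mathbf e_n$. Since $-u_n'=D\Psi(z_n)$,
$$J(u_n)=\frac1{2n}\int_0^1\Big(t+\frac1n\Big)^2dt\ge\frac1{6n}.$$
For $v\in W_0$, the Fenchel–Young inequality gives
$$J(v)\ge\Phi(v)-\Phi(z_n)+\tfrac12|v(1)|^2-(v(1),z_n)_H,$$
with equality at $v=u_n$. The right side is convex in $v$, so
$$J(u_n+h)-J(u_n)\ge\langle D\Psi(u_n),h\rangle_T+(h(1),u_n(1)-z_n)_H\ge-\frac Cn\|h\|_W .$$
Thus $|\nabla J|(u_n)\le C/n$, while $J(u_n)\ge1/(6n)$. This excludes every exponent greater than $1$. ∎

## 8. An application

Let $\Omega\subset\mathbb R^2$ be any open set. Let $V$ and $H$ be the closures of the solenoidal test fields in $H^1(\Omega)^2$ and $L^2(\Omega)^2$. Take $q=2$, $\lambda=1$, $\nu>0$, $0\le\tau_0\in L^2(\Omega)$, $0\le a_0\in L^4(\Omega)$ and $f\in X^*$. A Bingham fluid with sublinear drag corresponds to
$$\Psi(u)=\frac\nu2\|u\|^2+\int_\Omega\tau_0\,|\nabla^{\rm sym}u|\,dx,\qquad\Lambda_tu=(u\cdot\nabla)u-\nu u+a_0\,|u|_{\mathbb R^2}^{-1/2}u-f(t).$$

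Ladyzhenskaya's inequality gives $\|(u\cdot\nabla)u\|_*\le C|u|\,\|u\|$. It also bounds the convective contribution to (A3) in absolute value by $C\|x\|\,|h|\,\|h\|$. The drag term is continuous, monotone and of sublinear growth. The bracket in (A3) is at least $\nu a\|h\|^2$.

Hence (A1)–(A3) and (C) hold with $\theta=\frac12$, and Theorems 1–3 apply. If $\tau_0=0$, then (Q) holds as well. In general, $\Psi$ is not differentiable, $\Lambda$ is not locally Lipschitz, and the embedding $V\subset H$ is not compact.

## References

1. H. Antil, A. Kaltenbach, K. L. A. Kirk, *Duality-based a posteriori error identities for subgradient flows based on the Brézis–Ekeland–Nayroles principle*, arXiv:2608.17845.
2. P.-C. Aubin-Frankowski, G. E. Sodini, U. Stefanelli, *The Brezis–Ekeland–Nayroles principle in metric spaces: time-continuous setting*, arXiv:2606.14432.
3. H. Brezis, I. Ekeland, *Un principe variationnel associé à certaines équations paraboliques*, C. R. Acad. Sci. Paris 282 (1976), A971–A974 and A1197–A1198.
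4. N. H. Chieu, G. M. Lee, B. S. Mordukhovich, T. T. A. Nghia, *Coderivative characterizations of maximal monotonicity for set-valued mappings*, arXiv:1501.00307.
5. I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.
6. M. Fabian, *Subdifferentiability and trustworthiness in the light of a new variational principle of Borwein and Preiss*, Acta Univ. Carolin. Math. Phys. 30 (1989), no. 2, 51–56.
7. N. Ghoussoub, *Self-dual Partial Differential Systems and Their Variational Principles*, Springer, 2009.
8. J. Lemoine, A. Münch, *A fully space-time least-squares method for the unsteady Navier–Stokes system*, arXiv:1909.05034.
9. W. Liu, *Existence and uniqueness of solutions to nonlinear evolution equations with locally monotone operators*, Nonlinear Anal. 74 (2011); arXiv:1011.0562.
10. B. S. Mordukhovich, *Variational Analysis and Generalized Differentiation I*, Springer, 2006.
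11. B. Nayroles, *Deux théorèmes de minimum pour certains systèmes dissipatifs*, C. R. Acad. Sci. Paris 282 (1976), A1035–A1038.
12. P. Pedregal, *On a general variational framework for existence and uniqueness in differential equations*, arXiv:2109.06517.
13. A. Poliakovsky, *Variational resolution for some general classes of nonlinear evolutions. Part I*, Asymptot. Anal. 85 (2013), 29–74; arXiv:1112.2304.
14. A. Poliakovsky, *Variational resolution for some general classes of nonlinear evolutions. Part II*, arXiv:1112.2975.
15. R. T. Rockafellar, *Convex integral functionals and duality*, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 215–236.
16. A. Visintin, *Extension of the Brezis–Ekeland–Nayroles principle to monotone operators*, Adv. Math. Sci. Appl. 18 (2008), 633–650.
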